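# Sharp sensitivity analysis for weighting estimators is valid under all norms at once

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sensitivity analysis for a weighting estimator depends on how the error in the weights is measured: by its maximum, its variance, or some other norm or divergence. Different choices can lead to opposite conclusions, and efficient confidence intervals have been justified only for a choice fixed in advance. We prove that no choice has to be made when the outcome is bounded and has a conditional density bounded above and below. Ordinary cross-fitted Wald limits are then asymptotically valid *simultaneously over all convex measures of the error*, with the usual normal critical value. Under $n^{-1/4}$ nuisance rates they are also sharp and semiparametrically efficient, uniformly over the resulting models. The reason is that all bounds nearly attained by the true confounder have nearly the same influence function. The guarantee extends to $\exp\{o(\sqrt n)\}$ covariate-dependent weightings of the error. This threshold cannot be raised, and for binary outcomes the guarantee can fail with just two models.

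## 1 Introduction

Weighting removes the bias due to measured covariates. A sensitivity analysis asks how far the weights would have to be from the ideal ones before the conclusion of a study changes. Answering this requires a notion of distance. The marginal sensitivity model of Tan (2006) uses the largest multiplicative error. Huang and Pimentel (2022) use the variance of the error, and show that this can give much more informative bounds. They close by asking for a unified framework covering other norms, and for a way to impose several constraints together.

Such a framework raises a problem of inference. No norm is best in every study, so researchers will try several and emphasize the most informative. Each sharp bound is a different functional with its own sampling error. This is the usual setting for a multiplicity correction, and here the number of comparisons is infinite.

We show that for continuous outcomes no correction is needed. The paper makes three contributions.

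First, we construct one confidence statement that covers every convex measure of the error in the weights (Theorem 3.2). It uses the same critical value as a single analysis and places no restriction on the true confounder. The norm, its budget and any benchmark may be chosen after seeing the data.

Second, we show that this costs nothing to first order (Theorem 3.3). Uniformly over models, each confidence limit agrees with the efficient limit for that model alone. No closed form for the bound and no smoothness of the norm is required.

Third, we show where the phenomenon stops. It fails when the logarithm of the number of covariate-dependent models grows faster than $\sqrt n$ (Theorem 4.1), and it fails for binary outcomes (Theorem 4.2).

Section 2 gives background, Section 3 the main results, and Section 4 their limits. The Appendix treats unbounded outcomes and contains all proofs.

## 2 Background

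### 2.1 Set-Up and Notation

Let $Z$ be a binary treatment, $X$ the measured covariates, $U$ the omitted confounders and $Y=Y(Z)$ the outcome. We condition on the treatment indicators, so the data are independent i.i.d. samples of $n_1$ treated and $n_0$ control units. Put $n=n_0+n_1$, and write $E_z$ and $\mathrm{var}_z$ for moments given $Z=z$. The estimand is the average treatment effect on the treated (ATT), $\tau=E_1\{Y(1)-Y(0)\}$.

**Assumption 1 (Ignorability Given the Omitted Confounder).** $Y(0)$ is independent of $Z$ given $(X,U)$. The treated law of $(X,U)$ has a density $w^*(X,U)$ with respect to the control law.

The weights that use only $X$ are $w(X)=E_0(w^*\mid X)$, and their relative error is
$$D=w^*/w-1.$$
Let $E_\nu(g)=E_0(wg)$ denote expectation over the reweighted controls. Under $\nu$, the covariates have their treated distribution, $D\ge-1$, and $E_\nu(D\mid X)=0$. With $\tau_W=E_1Y-E_\nu Y$,
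$$\tau=\tau_W-E_\nu(DY).$$
We call $E_\nu(DY)$ the bias.

**Assumption 2 (Regularity).** The outcome lies in $[0,1]$ and has conditional density $p(y\mid x)$ among controls. For a constant $c\in(0,1)$, both $p$ and $w$ take values in $[c,1/c]$, $E_1\{\mathrm{var}_1(Y\mid X)\}\ge c$, and $n_0,n_1\ge cn$.

A density on $[0,1]$ with values in $[c,1/c]$ is called *admissible*. We write $\|h\|^2=E_1\int_0^1h(X,y)^2\,dy$. The distribution may change with $n$ as long as $c$ is fixed.

Fix $\alpha\in(0,1/2]$ and let $z$ be the upper $\alpha$ quantile of the standard normal. We study lower limits for $\tau$. Upper limits follow on replacing $Y$ by $1-Y$, and two-sided intervals use $\alpha/2$ on each side.

### 2.2 Related Literature

Zhao, Small and Bhattacharya (2019) and Huang and Pimentel (2022) take a union of bootstrap intervals over candidate weights. A union needs coverage only at the true weights, which makes it well suited to simultaneous statements. See Cui and Li (2025) for quantiles of confounding strength. However, the bounds of the first two papers are not sharp (Dorn and Guo, 2023; Zhang and Zhao, 2026).

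Efficient inference for sharp bounds has been developed one model at a time. Dorn, Guo and Kallus (2025) treat the marginal model, and Zhang and Zhao (2026) treat a second-moment model. The general convex constraints used below, and their dual, are due in essence to Ishikawa, He and Kanamori (2023). Their asymptotic theory concerns a fixed constraint and treats the propensity score as known. Our estimator follows the approach of averaging fitted dual variables, as in Dorn, Guo and Kallus (2025) and Ji, Lei and Spector (2023).

When several bounds are examined, existing methods enlarge the critical value. Zhang and Zhao (2026) use a multiplier bootstrap along a sensitivity curve, and Ji, Lei and Spector (2023) use one to select among fitted duals. See also Chernozhukov, Lee and Rosen (2013). We show that the enlargement is unnecessary in our setting when the aim is to cover the treatment effect. To our knowledge this is new, as is efficiency uniformly over norms.

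Our main tool, Lemma 3.1, is a one-dimensional relative of the stability inequality for optimal transport potentials of Delalande and Mérigot (2023). We prove it directly, together with a pointwise version that we need.

### 2.3 Running Example: Two Models for One Study

Huang and Pimentel (2022) study fish consumption and blood mercury, benchmarking an omitted confounder against education. This gives $\Lambda=4.7$ in the marginal model and $R^2=0.17$ in the variance-based model. The first interval contains zero and the second does not. In our notation, the two models are
$$\Lambda^{-1}\le 1+D\le\Lambda
\qquad\text{and}\qquad
E_\nu(wD^2)\le\frac{R^2}{1-R^2}\,\mathrm{var}_0(w),$$
because $E_\nu(wD^2)=\mathrm{var}_0(w^*)-\mathrm{var}_0(w)$. We use these models as illustrations and do not re-analyze the data.

## 3 Sensitivity Analysis under All Norms

### 3.1 Defining the Sensitivity Models

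**Definition 3.1 (Penalties and Models).** A *penalty* is a measurable function $\psi(x,d)\in[0,\infty]$, defined for $d\ge-1$, that is convex and lower semicontinuous in $d$ and has $\psi(x,0)=0$. The strength of the confounder on the scale $\psi$ is
$$\Gamma(\psi)=E_\nu\psi(X,D).$$
A penalty is *coercive* if $\inf_x\psi(x,d)/d\to\infty$ as $d\to\infty$.

A *model* $M$ is any collection of pairs $(\psi_j,b_j)$ with $0\le b_j<\infty$ and at least one coercive $\psi_j$. It is *true* if $\Gamma(\psi_j)\le b_j$ for all $j$. We write $\mathrm{cone}(M)$ for the set of finite positive linear combinations of its pairs.

The marginal model uses the penalty that is zero on $[\Lambda^{-1}-1,\Lambda-1]$ and infinite elsewhere. The variance-based model uses $w(x)d^2$. Other examples are $|d|^k$ for $k\ge1$ and the average $f$-divergences. Imposing several constraints means listing several pairs.

### 3.2 Optimal Bias Bounds

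Each penalty defines a regression loss,
$$\rho(x,u)=\sup_{d\ge-1}\{du-\psi(x,d)\}.$$
The marginal model gives the quantile loss. The variance-based model gives squared loss with a linear left tail. The two together give an asymmetric Huber loss, a shape noted for a related problem by Zhang and Zhao (2026).

For any $f(x)\in[0,1]$, set $r(x,y)=\rho(x,y-f(x))$. Since $D\{Y-f(X)\}\le r(X,Y)+\psi(X,D)$ and $E_\nu(D\mid X)=0$,
$$E_\nu(DY)\le E_\nu r+\Gamma(\psi).\tag{1}$$
So the bias is at most a prediction error plus a confounding strength.

For an admissible density $q$, the best choice of $f$ gives
$$V_\psi(x,q)=\min_{f\in[0,1]}\int_0^1\rho(x,y-f)\,q(y)\,dy.\tag{2}$$
This is a form of the optimized certainty equivalent of Ben-Tal and Teboulle (2007). We write $r_{\psi,q}(x,y)=\rho(x,y-f)$ for the smallest minimizer $f$, allowing $q$ to depend on $x$. Lemma B.1 shows that $0\le r_{\psi,q}\le1/c$.

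**Lemma 3.1 (Nearly Tight Losses Nearly Coincide).** Under Assumptions 1 and 2, there is a function $r^D(x,y)\in[0,1/c]$, determined by $p$ and the law of $D$ given $X$, with the following property. For every $\psi$ and $f$ whose loss satisfies $r\le1/c$,
$$\|r-r^D\|^2\le\frac6{c^2}\big\{E_\nu r+\Gamma(\psi)-E_\nu(DY)\big\}.$$

The term in braces is the slack in (1), and $r^D$ does not depend on $\psi$. A bound with substantial slack is in no danger of failing. Bounds with little slack all use nearly the same loss, so they fail on nearly the same samples.

To describe sampling error, take a function $r$, weights $\omega$ and a conditional density $q$. Put $m(x)=\int\{y+r(x,y)\}\,q(y\mid x)\,dy$ and
$$\varphi(r,\omega,q)=\begin{cases}Y-m(X),&Z=1,\\-\omega(X)\{Y+r(X,Y)-m(X)\},&Z=0.\end{cases}\tag{3}$$
This is the augmented weighting score with control outcome $Y+r$. At $(\omega,q)=(w,p)$ we have $E_1\varphi+E_0\varphi=\tau_W-E_\nu r$. Let $\xi(r)$ be the sum of the treated and control sample means of $\varphi(r,w,p)$, minus its expectation. Let $\mathrm{se}(r)$ be the standard deviation of $\xi(r)$.

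**Theorem 3.1 (Sharp and Regular Bounds).** Suppose Assumptions 1 and 2 hold, and let $M$ be any model.

(a) The largest bias compatible with $M$ and the observed law is attained by some error $D_M$, and equals
$$B_M=\inf_{(\psi,b)\in\mathrm{cone}(M)}\{E_\nu r_{\psi,p}+b\}.$$

(b) Let $r_M=r^{D_M}$. The sharp lower bound $\tau_M=\tau_W-B_M$ is pathwise differentiable in the nonparametric model. An estimator of it is efficient if and only if it equals $\tau_M+\xi(r_M)+o_P(n^{-1/2})$.

Thus every efficient Wald limit for a single prespecified model is equivalent to
$$W(M)=\tau_M+\xi(r_M)-z\,\mathrm{se}(r_M).$$
This is the standard against which we measure simultaneous inference.

### 3.3 Constructing Confidence Intervals

For notational convenience, take $n_0$ and $n_1$ to be even.

> **Confidence Limits for All Models**
>
> **Step 1.** Split the data into two folds, each holding half of each arm. For each fold, fit $\hat w$ and $\hat p$ on the other fold.
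>
> **Step 2.** For a penalty $\psi$, compute $\hat r_\psi=r_{\psi,\hat p}$ from the one-dimensional problem (2). Evaluate $\varphi(\hat r_\psi,\hat w,\hat p)$ for every unit.
>
> **Step 3.** Let $\hat\tau_\psi$ be the sum of the treated and control means of these scores. Let $\widehat{\mathrm{se}}_\psi^{\,2}=\widehat{\mathrm{var}}_1/n_1+\widehat{\mathrm{var}}_0/n_0$, using their sample variances.
>
> **Step 4.** For a model $M$, report
> $$L(M)=\sup_{(\psi,b)\in\mathrm{cone}(M)}\{\hat\tau_\psi-z\,\widehat{\mathrm{se}}_\psi-b\}.$$

**Assumption 3 (Nuisance Estimates).** Each $\hat p(\cdot\mid x)$ is admissible and $\hat w\in[c,1/c]$. Let $\eta_p$ and $\eta_w$ be the maxima over folds of $\|\hat p-p\|$ and $\|\hat w-w\|$. Then $\eta_p+\eta_w=o_P(1)$ and $\eta_p\eta_w=o_P(n^{-1/2})$.

We next specify how large a family of penalties may be searched.

**Definition 3.2 (Moderate Families).** A penalty $\psi'$ is a *$\delta$-relaxation* of $\psi$ if $\psi'\le\psi$ and $V_{\psi'}(x,q)\le V_\psi(x,q)+\delta$ for all $x$ and all admissible $q$. Let $N(\delta,\Psi)$ be the smallest size of a set containing a $\delta$-relaxation of every member of $\Psi$.

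Nonrandom families $\Psi_n$ are *moderate* if, for a constant $A$ and some $\ell_n=o(\sqrt n)$,
$$\log N(\delta,\Psi_n)\le\ell_n+A\delta^{-3/4}\qquad(0<\delta<1).\tag{4}$$
A model is *based on* $\Psi_n$ if all penalties in its cone belong to $\Psi_n$.

Any list of $\exp\{o(\sqrt n)\}$ penalties is moderate. So is the family of all norms and divergences.

**Proposition 3.1 (All Norms Form a Moderate Family).** Let $\mathcal A_n$ be a set of functions $a(x)\in[c,1/c]$ whose sup-norm covering numbers obey a bound of the form (4). Then
$$\Psi(\mathcal A_n)=\{a(x)\psi_0(d):\ a\in\mathcal A_n,\ \psi_0\text{ any penalty not depending on }x\}$$
is moderate.

Taking $\mathcal A_n=\{1\}$ covers every convex penalty on $D$ and all their combinations. Adding $w$ covers both models of the running example and their intersection. One may also add a bounded, Lipschitz-parametrized family of weight functions of fixed dimension, or $\exp\{o(\sqrt n)\}$ arbitrary weight functions.

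**Theorem 3.2 (Simultaneous Validity without Correction).** Under Assumptions 1–3, if $\Psi_n$ is moderate, then
$$\liminf_{n\to\infty}P\Big(\tau\ge\hat\tau_\psi-z\,\widehat{\mathrm{se}}_\psi-\Gamma(\psi)\ \text{ for every }\psi\in\Psi_n\Big)\ge1-\alpha.$$
On this event, $L(M)\le\tau$ for every true model $M$ based on $\Psi_n$.

The confounder may change with $n$, so the guarantee is uniform over confounders. No moment condition on $D$ is imposed.

**Theorem 3.3 (Simultaneous Efficiency).** If in addition $\eta_p+\eta_w=o_P(n^{-1/4})$, then
$$\sup_{M\text{ based on }\Psi_n}|L(M)-W(M)|=o_P(n^{-1/2}).$$

A researcher who selects $M$ from the data therefore obtains, to first order, the limit that an efficient analysis of $M$ would have given had it been specified in advance.

### 3.4 Conducting the Sensitivity Analysis

**Sensitivity values.** Suppose the treatment has no positive effect. On the event in Theorem 3.2, every model with $L(M)>0$ is false. Researchers may thus report thresholds for $\Lambda$, $R^2$ and any other measure together. With joint confidence $1-\alpha$, a confounder that explains away the effect must reach *all* of them.

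**Benchmarking.** Dropping an observed covariate from the weights produces a relative error with some mean-zero law $G$. Existing benchmarks reduce $G$ to one number, such as its range or variance. For each coercive penalty $\psi(d)$ with $\int\psi\,dG<\infty$, let $M_\psi$ be the model with the single pair $(\psi,\int\psi\,dG)$.

Let $M_G$ impose all these pairs. It states that $D$ is smaller than $G$ in convex order, so the omitted confounder is no stronger than the benchmark on any convex scale.

**Corollary 3.1 (The Most Informative Norm).** We have $\tau_{M_G}=\sup_\psi\tau_{M_\psi}$ and $L(M_G)=\sup_\psi L(M_\psi)$. Hence, under the conditions of Theorem 3.3, the best of all the unadjusted benchmarked limits is a valid and efficient limit for $M_G$.

**Remark.** Theorem 3.2 removes the statistical cost of selecting a model. The selected model must still be true. Its weight function and budgets may be computed from the data, and the guarantee concerns the model as numerically stated.

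In particular, using fitted parametric weights gives the variance-based model stated with those weights. To state it with the unknown $w\in\mathcal A_n$ and $\mathrm{var}_0(w)$, take the smallest $L(M)$ over a level $1-\alpha'$ confidence set for these quantities. Coverage is then at least $1-\alpha-\alpha'$, and we make no efficiency claim. McClean, Branson and Kennedy (2024) study uncertainty in estimated budgets.

## 4 When a Correction Is Needed

The next two results concern the efficient limits $W(M)$ themselves, so they are not artifacts of our procedure.

### 4.1 Too Many Models

**Theorem 4.1 (The $\sqrt n$ Threshold).** Let $J_n$ be integers with $J_n/\sqrt n\to\infty$ and $J_n/n\to0$. There are a distribution satisfying Assumptions 1 and 2, a constant $\kappa>0$, and $2^{J_n}$ true models, each with one penalty $a(x)d^2$ with $a\in[1/3,1]$, such that
$$P\Big(\max_MW(M)\ge\tau+\kappa J_n/n\Big)\to1.$$
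Any limits that stay uniformly within $O_P(n^{-1/2})$ of $W(M)$ therefore have joint coverage tending to zero.

### 4.2 Binary Outcomes

A binary outcome does not determine the slope of the loss between its two values. Exactly tight bounds can then have different influence functions.

**Theorem 4.2 (Failure for Binary Outcomes).** For each $K\ge2$ there are a distribution with a binary outcome and $K$ true models with pathwise differentiable sharp bounds, such that any efficient Wald limits have joint coverage tending to
$$P\Big(\max_{1\le k\le K}\ (\sqrt8\,N_0+N_k)/3\le z\Big),$$
where $N_0,\dots,N_K$ are independent standard normals. This is less than $1-\alpha$, and it tends to zero as $K\to\infty$.

## 5 Conclusion

For bounded continuous outcomes, the choice between worst-case, variance-based and other measures of confounding need not precede the analysis. One pair of nuisance estimates gives sharp and efficient limits for all of them, and these limits hold together.

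Several questions remain. Our results are asymptotic, and for unbounded outcomes we prove simultaneous validity only for finitely many penalties (Appendix A). Definition 3.1 does not include the model of Rosenbaum (2002), or divergence budgets imposed separately at each covariate value (Jin, Ren and Zhou, 2022). Finally, Theorem 4.2 leaves open the smallest correction that suffices for discrete outcomes.

---

# Appendix

## A Additional Discussion: Unbounded Outcomes

For finitely many penalties, connected support is enough. This includes Gaussian outcomes.

**Proposition A.1.** Fix a distribution satisfying Assumption 1, with $E_\nu(|Y|+|DY|)<\infty$ and $n_0,n_1\ge cn$. Suppose $p(\cdot\mid x)$ is positive on an open interval $I\subseteq\mathbb R$ and zero elsewhere. For $k\le K$, let $r_k=\rho_k(x,y-f_k(x))$ be the loss of a fixed penalty $\psi_k$, with $f_k(x)\in I$, $E_\nu r_k<\infty$ and $0<\mathrm{se}(r_k)<\infty$. Suppose
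$$\hat\tau_k=\tau_W-E_\nu r_k+\xi(r_k)+o_P(n^{-1/2}),\qquad \widehat{\mathrm{se}}_k/\mathrm{se}(r_k)\to_P1.$$
Then $\tau\ge\hat\tau_k-z\,\widehat{\mathrm{se}}_k-\Gamma(\psi_k)$ for all $k$ with limiting probability at least $1-\alpha$.

*Proof.* If (1) is strict for $k$, its limit covers $\tau$ with probability tending to one. If (1) is an equality, then $D$ is almost surely a subgradient of $r_k(X,\cdot)$ at $Y$. This function is finite and convex on $I$, and $Y$ has a density, so $D=\partial_yr_k(X,Y)$ almost surely.

Any two such losses have the same derivative almost everywhere on $I$, and both have minimum zero there. They are therefore equal, and the central limit theorem for this one loss gives the result. ∎

## B Proofs and Derivations

Constants $C$ depend only on $c$, $A$ and $\alpha$. Suprema over uncountable families are understood in outer probability.

### B.1 Lemma 3.1

Fix $x$ and drop it from the notation. Let $Y$ have an admissible density $q$. An *error* is a random variable $D\ge-1$ with mean zero, jointly distributed with $Y$.

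The loss $\rho$ is convex, lower semicontinuous and nonnegative, with $\rho(0)=0$. Also $u+\rho(u)$ is nondecreasing. Hence the minimum in (2) is attained, is at most 1, and is also the minimum over $f\in\mathbb R$.

**Lemma B.1.** (i) $r_{\psi,q}\le1/c$ on $[0,1]$. (ii) $V_\psi(q)=\sup_D\{E(DY)-E\psi(D)\}$ over errors $D$. If $\psi$ is coercive, the supremum is attained by $D=\rho'(Y-f)$, where $f$ solves (2).

*Proof.* (i) Write $r=r_{\psi,q}$. We have $r(0)\le f\le1$, so by convexity it suffices to bound $r(1)$ when $f<1$.

Write $\rho=\rho_++\rho_-$, where $\rho_+(u)=\rho(u\vee0)$ is nondecreasing and $\rho_-(u)=\rho(u\wedge0)$ is 1-Lipschitz. Comparing $f$ with $f+\epsilon<1$ gives
$$\epsilon\ge\int_0^1\{\rho_+(y-f)-\rho_+(y-f-\epsilon)\}\,q(y)\,dy\ge c\int_{1-f-\epsilon}^{1-f}\rho_+\ge c\,\epsilon\,\rho(1-f-\epsilon).$$
Let $\epsilon\downarrow0$ and use lower semicontinuity.

(ii) Inequality (1) bounds the supremum by $V_\psi$. If $\psi$ is coercive, then $\rho$ is finite and the objective in (2) is differentiable on $\mathbb R$. Its first-order condition says that $D=\rho'(Y-f)$ has mean zero. Moreover $D\ge-1$ and $\psi(D)+\rho(Y-f)=D(Y-f)$, which proves attainment.

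In general, let $\psi_j$ equal $\psi$ for $d\le j$ and $\infty$ otherwise. Its losses $\rho_j$ are continuous and increase to $\rho$. Monotone convergence and compactness of $[0,1]$ give $V_{\psi_j}\uparrow V_\psi$. The maximizers for $\psi_j$ therefore approach the required value. ∎

**Lemma B.2.** For each error $D$ there is a function $r^D:[0,1]\to[0,1/c]$, depending only on $q$ and the law of $D$, with the following property. Let $f\in[0,1]$, suppose $r=\rho(\cdot-f)\le1/c$ on $[0,1]$, and put $g=Er(Y)+E\psi(D)-E(DY)$. Then
$$\int_0^1(r-r^D)^2\le\frac{6g}{c^2},\qquad\{r(y)-r^D(y)\}^2\le\frac{6g}{c^2(1-y)}\quad(0\le y<1).\tag{5}$$

Applying the first inequality conditionally on $X$ and averaging proves Lemma 3.1.

*Proof.* The function $r$ is convex and continuous, has slope at least $-1$, and has minimum zero. For $v>-1$, let $s_v=\inf\{y\in[0,1):r'(y)>v\}$, where $r'$ is the right derivative and $\inf\emptyset=1$. Put $s_{-1}=0$. Then
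$$r(y)=\int_0^\infty(y-s_v)_+\,dv+\int_{-1}^0(s_v-y)_+\,dv,\tag{6}$$
since both sides vanish at $s_0$ and have the same derivative almost everywhere.

Define $t_v\in[0,1]$ by $P(Y>t_v)=P(D>v)$. Define $r^D$ by (6) with $t_v$ in place of $s_v$. It is convex and nonnegative, $r^D(0)\le1$, and
$$r^D(1)=\int_0^\infty(1-t_v)\,dv\le ED_+/c\le1/c.$$

*The slack controls the thresholds.* By (6), for $d\ge-1$,
$$r(y)+\int_0^ds_v\,dv-d\,y=\int_{-1}^\infty\big\{(y-s_v)_+-(y-s_v)\mathbf 1(d>v)\big\}\,dv.\tag{7}$$
The integrand is nonnegative and vanishes when $y=s_d$. Hence
$$\int_0^ds_v\,dv=d\,s_d-r(s_d)\le\psi(d)+f\,d.$$
As $ED=0$, the expectation of (7) at $(Y,D)$ is at most $g$.

Among events of probability $P(D>v)$, the event $\{Y>t_v\}$ maximizes the integral of $Y-s_v$. The expected integrand in (7) is therefore at least
$$E\big[|Y-s_v|\,\mathbf 1(Y\text{ lies between }s_v\text{ and }t_v)\big]\ge\frac c2(s_v-t_v)^2.$$
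It follows that $\int_{-1}^\infty(s_v-t_v)^2\,dv\le2g/c$.

*The thresholds control the loss.* Let $H(y)$ and $H^D(y)$ be the Lebesgue measures of $\{v>0:s_v<y\}$ and $\{v>0:t_v<y\}$. Only these sets and $(-1,0)$ contribute to $r(y)-r^D(y)$, and level $v$ contributes at most $|s_v-t_v|$. By Cauchy–Schwarz,
$$\{r(y)-r^D(y)\}^2\le\frac{2g}c\{1+H(y)+H^D(y)\}.$$
Now $\int_0^1H=r(1)\le1/c$ and $(1-y)H(y)\le r(1)\le 1/c$. The same holds for $H^D$. Both inequalities in (5) follow. ∎

### B.2 Theorem 3.1 and Corollary 3.1

*Proof of (a).* Let $\mathcal D$ be the set of functions $D(x,y)\in L^1(\nu)$ with $D\ge-1$ and $E_\nu(D\mid X)=0$. By Jensen's inequality, replacing an error by its conditional mean given $(X,Y)$ preserves its bias and all budgets. Conversely, every $D\in\mathcal D$ is compatible with the observed law: take $U=Y(0)$, and give $Y(0)$ the conditional density $(1+D)p$ among treated units. So $B_M$ is the supremum of $E_\nu(DY)$ over members of $\mathcal D$ that meet the budgets.

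For $\zeta\ge0$, the set $\{D\in\mathcal D:E_\nu\psi_j(X,D)\le b_j+\zeta\}$ is convex and closed in $L^1(\nu)$ by Fatou's lemma. It is thus weakly closed. For coercive $\psi_j$ it is uniformly integrable, hence weakly compact. The objective is weakly continuous and $D=0$ is feasible, so a maximizer $D_M$ exists.

Fix $\epsilon>0$. By compactness, there are finitely many constraints, including a coercive one, and some $\zeta>0$, such that the budgets $b_j+\zeta$ already force $E_\nu(DY)\le B_M+\epsilon$. The point $D=0$ meets these budgets strictly. Lagrange duality gives $t_j\ge0$ with
$$\sup_D E_\nu\Big\{DY-\sum_jt_j\psi_j(X,D)\Big\}+\sum_jt_jb_j\le B_M+\epsilon,$$
where $D$ ranges over members of $\mathcal D$ for which these penalties have finite means.

Increasing each $t_j$ slightly makes them all positive at an extra cost of $\epsilon$. Then $\psi=\sum_jt_j\psi_j$ is coercive, and Lemma B.1(ii), applied at each $x$, identifies the supremum as $E_\nu r_{\psi,p}$. So the infimum in (a) is at most $B_M+2\epsilon$. By (1) it is at least $B_M$.

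*Proof of (b).* Apply Lemma 3.1 to $D_M$. For $(\psi,b)\in\mathrm{cone}(M)$ and any loss $r\le1/c$ of $\psi$,
$$\|r-r_M\|^2\le(6/c^2)(E_\nu r+b-B_M).\tag{8}$$
Thus $r_{\psi,p}\to r_M$ along every minimizing sequence in (a). In particular, $r_M$ is unique almost everywhere.

Consider a second observed law satisfying Assumption 2, after decreasing $c$ if needed. Denote its quantities by primes, and suppose $\chi^2=E_\nu(d\nu'/d\nu-1)^2<\infty$. We claim that
$$-C\chi^2\le B_M'-B_M-(E_{\nu'}-E_\nu)r_M\le0.\tag{9}$$
For the upper bound, use $B_M'\le E_{\nu'}r_{\psi,p}+b$ along a minimizing sequence for $B_M$.

For the lower bound, take any $(\psi,b)\in\mathrm{cone}(M)$, and set $r=r_{\psi,p'}$ and $e=E_\nu r+b-B_M$. By (8) and Cauchy–Schwarz,
$$E_{\nu'}r+b-B_M-(E_{\nu'}-E_\nu)r_M=e+(E_{\nu'}-E_\nu)(r-r_M)\ge e-C\chi\sqrt e\ge-C\chi^2.$$
Taking the infimum over the cone proves (9).

Along a submodel with bounded scores and parameter $t$, we have $\chi=O(t)$. So $\tau_M$ has the same derivative as $E_1Y-E_\nu(Y+r_M)$ with $r_M$ held fixed. This is the ATT functional with control outcome $Y+r_M$, whose efficient expansion is $\xi(r_M)$ (Hahn, 1998). An estimator is efficient exactly when it has this expansion (van der Vaart, 1998, Lemma 25.23). ∎

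*Proof of Corollary 3.1.* The pairs in $M_G$ are closed under positive combinations, so $\mathrm{cone}(M_G)=\bigcup_\psi\mathrm{cone}(M_\psi)$. Both identities follow from part (a) and the definition of $L$. The model $M_G$ is based on $\Psi(\{1\})$, so Theorems 3.2 and 3.3 apply. ∎

### B.3 Proposition 3.1

*Proof.* We discretize the weight function and then the penalty.

*The weight function.* Every error has $E(DY)\le ED_+\le1$. Lemma B.1(ii) therefore gives $V_{\theta\psi}\le V_\psi+1-\theta$ for $0<\theta\le1$.

Let $\delta<c/4$, let $\bar a$ be a point of a $\delta$-net with $\sup_x|a-\bar a|\le\delta$, and put $a'=\max(\bar a-\delta,c)$. Then $(1-2\delta/c)\,a\le a'\le a$. Hence $a'\psi_0$ is a $(2\delta/c)$-relaxation of $a\psi_0$.

*The penalty.* Let $\rho_0$ be the loss of $\psi_0$, let $m=\lceil1/\delta\rceil$, and let $T=4/c^2$. Let $Q$ be the convex hull of the points $(u,h)\in m^{-1}\mathbb Z^2$ with $|u|\le T$ and $\rho_0(u)\le h\le T$. It contains the origin. Define
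$$\tilde\psi_0(d)=\max_{(u,h)\in Q}(du-h).$$
This is a penalty with $\tilde\psi_0\le\psi_0$. Its loss satisfies $\tilde\rho_0(u)\le h$ for all $(u,h)\in Q$.

Fix $x$ and $q$. The loss of $a'\psi_0$ is $a'\rho_0(\cdot/a')$. Let $f$ be its minimizer in (2), and put $u=(y-f)/a'$ for $y\in[0,1]$. Then $|u|\le1/c$, and $\rho_0(u)\le1/c^2$ by Lemma B.1(i).

Two adjacent grid points in $[u-2/m,u]$ enclose $u-1/m$. At both, $\rho_0$ is at most $\rho_0(u)+2/m$, because its slope is at least $-1$. Rounding their heights up to the grid gives
$$\tilde\rho_0(u-1/m)\le\rho_0(u)+3/m.$$
Using $f+a'/m$ in place of $f$ shows that $a'\tilde\psi_0$ is a $(3\delta/c)$-relaxation of $a'\psi_0$.

*Counting.* We use the argument of Jarník (1926). The edges of $mQ$ are distinct integer vectors of total length at most $Cm$. Any $k$ distinct nonzero integer vectors have total length at least a constant times $k^{3/2}$. So $Q$ has at most $Cm^{2/3}$ vertices, each among $Cm^2$ points. The logarithm of the number of possible $Q$ is at most $Cm^{2/3}\log m\le C\delta^{-3/4}$.

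Multiplying by the size of the net and rescaling $\delta$ proves (4). ∎

### B.4 A Uniform Expansion

Assume without loss of generality that $\ell_n\ge1$. Call a class of functions *small* if it is uniformly bounded by $C$ and its $L^2$ bracketing numbers satisfy
$$\log N_{[\,]}(\epsilon)\le C(\ell_n+\epsilon^{-5/3}).$$

**Lemma B.3.** If $\Psi_n$ is moderate, then $\{r_{\psi,q}:\psi\in\Psi_n\}$ is small for $\|\cdot\|$, uniformly over admissible conditional densities $q$.

*Proof.* Let $\psi'$ be a $\delta$-relaxation of $\psi$, and fix $x$. By Lemma B.1(ii), there are errors $D_j$ for which the slack of $r_{\psi,q}$ tends to zero. For the same errors, the slack of $r_{\psi',q}$ is at most $\delta+o(1)$. Apply the pointwise bound in (5) to both losses and let $j\to\infty$:
$$|r_{\psi,q}-r_{\psi',q}|(x,y)\le c^{-1}\min\big\{1,\sqrt{6\delta/(1-y)}\big\}.$$
The right side has squared norm at most $C\delta\{1+\log(1/\delta)\}\le C\delta^{9/10}$. So $N(\delta,\Psi_n)$ brackets of size $C\delta^{9/20}$ cover the class. Now use (4). ∎

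**Lemma B.4.** Let $\mathcal H$ be small in $L^2(P)$, and let $P_n$ be the empirical law of between $cn/2$ and $n$ draws from $P$. For each $\kappa>0$, uniformly in $h\in\mathcal H$,
$$|(P_n-P)h|\le\kappa Ph^2+o_P(n^{-1/2}),\qquad|(P_n-P)h|+|(P_n-P)h^2|=o_P(1).$$
The remainders are also uniform over $P$ and $\mathcal H$ with given constants.

*Proof.* This is a standard localization argument. For a uniformly bounded class, Lemma 3.4.2 of van der Vaart and Wellner (1996) states that
$$E\sup_{Ph^2<\epsilon^2}\sqrt n\,|(P_n-P)h|\le CJ(\epsilon)\Big\{1+\frac{J(\epsilon)}{\epsilon^2\sqrt n}\Big\},\qquad J(\epsilon)=\int_0^\epsilon\sqrt{1+\log N_{[\,]}(u)}\,du.$$
Put $\epsilon_n^2=\ell_n/n+n^{-6/11}=o(n^{-1/2})$. For $\epsilon\ge\epsilon_n$,
$$J(\epsilon)\le C(\epsilon\sqrt{\ell_n}+\epsilon^{1/6})\le C\sqrt n\,\epsilon\,\epsilon_n.$$
Hence $E\sup_{Ph^2<\epsilon^2}|(P_n-P)h|\le C\epsilon\epsilon_n$.

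Apply Markov's inequality to the ball $Ph^2<\epsilon_n^2$ and to the shells $4^{j-1}\epsilon_n^2\le Ph^2<4^j\epsilon_n^2$. The probability that some $h$ has $|(P_n-P)h|>\kappa Ph^2+T\epsilon_n^2$ is at most
$$\frac CT+\sum_{j\ge1}\frac{C2^j}{\kappa4^{j-1}+T}.$$
This tends to zero as $T\to\infty$, which proves the first claim. The class of squares is also small, so the second claim follows by taking $\epsilon$ constant. ∎

Below, a bar denotes the average over the two folds. Expectations of $\hat r_\psi$ treat the fitted function as fixed. Define
$$\theta_\psi=\tau_W-\overline{E_\nu\hat r_\psi},\qquad\Delta_\psi(r)^2=\overline{\|\hat r_\psi-r\|^2}.$$

**Lemma B.5.** Assume the conditions of Theorem 3.2. Let $\mathcal R_n$ be a nonrandom class of functions with values in $[0,1/c]$. Suppose either that it has one member, or that it is small and $\eta_p+\eta_w=o_P(n^{-1/4})$. Then for each $\kappa>0$, uniformly in $\psi\in\Psi_n$ and $r\in\mathcal R_n$,
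$$|\hat\tau_\psi-\theta_\psi-\xi(r)|+z\,|\widehat{\mathrm{se}}_\psi-\mathrm{se}(r)|\le\kappa\,\Delta_\psi(r)^2+o_P(n^{-1/2}).$$

*Proof.* Fix a fold and condition on the other. Let $\hat m$ and $m$ be the conditional means of $Y+\hat r_\psi$ under $\hat p$ and $p$. The estimator from this fold has expectation
$$\tau_W-E_\nu\hat r_\psi+E_0\{(w-\hat w)(m-\hat m)\}.$$
Since $\hat r_\psi\le1/c$, the last term is at most $C\eta_w\eta_p=o_P(n^{-1/2})$ in absolute value, uniformly in $\psi$.

Write $\varphi(\hat r_\psi,\hat w,\hat p)-\varphi(r,w,p)=h_1+h_2$, where
$$h_1=\varphi(\hat r_\psi,\hat w,\hat p)-\varphi(r,\hat w,\hat p),\qquad h_2=\varphi(r,\hat w,\hat p)-\varphi(r,w,p).$$
In either arm, Assumptions 2 and 3 bound the $L^2$ norm of $h_1$ by $C\|\hat r_\psi-r\|$ and that of $h_2$ by $C(\eta_p+\eta_w)$.

A bracket for $r$ gives a bracket of comparable size for its conditional mean, and hence for the score. By Lemma B.3, both $h_1$ and $h_2$ range over small classes. Lemma B.4 then bounds the centered sample means of $h_1$ by an arbitrarily small multiple of $\|\hat r_\psi-r\|^2$, plus $o_P(n^{-1/2})$.

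The centered sample means of $h_2$ are $o_P(n^{-1/2})$. This follows from Chebyshev's inequality when $\mathcal R_n$ has one member, and from Lemma B.4 otherwise. Averaging over folds gives the bound for $\hat\tau_\psi$.

The sample standard deviation is a seminorm. Apply the second part of Lemma B.4 to $h_1$, $h_2$ and $\varphi(r,w,p)$ to obtain
$$|\widehat{\mathrm{se}}_\psi-\mathrm{se}(r)|\le Cn^{-1/2}\{\Delta_\psi(r)+o_P(1)\}.$$
Finally, $Cn^{-1/2}\Delta\le\kappa\Delta^2+C^2/(4\kappa n)$, and $\kappa$ is arbitrary. ∎

### B.5 Theorem 3.2

*Proof.* Only penalties with $\Gamma(\psi)<\infty$ matter. Let
$$g_\psi=\overline{E_\nu\hat r_\psi}+\Gamma(\psi)-E_\nu(DY),$$
so that $\theta_\psi-\Gamma(\psi)=\tau-g_\psi$. Lemmas B.1(i) and 3.1 give $g_\psi\ge(c^2/6)\Delta_\psi(r^D)^2$.

Apply Lemma B.5 with $\mathcal R_n=\{r^D\}$ and $\kappa=c^2/6$. The slack absorbs the error term, leaving
$$\sup_{\psi\in\Psi_n}\{\hat\tau_\psi-z\,\widehat{\mathrm{se}}_\psi-\Gamma(\psi)\}-\tau\le\xi(r^D)-z\,\mathrm{se}(r^D)+o_P(n^{-1/2}).$$
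The right side involves a single statistic. Its scores are bounded, and $\mathrm{se}(r^D)^2\ge c/n_1$ by Assumption 2. The Lindeberg central limit theorem shows that the right side is nonpositive with probability tending to $1-\alpha$.

If $M$ is true, then $\Gamma(\psi)\le b$ throughout $\mathrm{cone}(M)$. This gives the last assertion. ∎

### B.6 Theorem 3.3

*Proof.* We first fix versions of the functions $r_M$. By (8), each is an almost everywhere limit of functions $r_{\psi,p}$ with $\psi\in\Psi_n$. Pass to a diagonal subsequence that, for every $k$, eventually stays in one of the size-$1/k$ brackets of Lemma B.3. Take its pointwise upper limit as $r_M$. The same brackets cover these versions, so $\mathcal R_n=\{r_M\}$ is small.

For $(\psi,b)\in\mathrm{cone}(M)$, put $e=\overline{E_\nu\hat r_\psi}+b-B_M$. Then $\theta_\psi-b=\tau_M-e$, and (8) gives $e\ge(c^2/6)\Delta_\psi(r_M)^2$. Lemma B.5 with $\kappa=c^2/12$ yields, uniformly in $M$ and $(\psi,b)$,
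$$\big|\hat\tau_\psi-z\,\widehat{\mathrm{se}}_\psi-b-W(M)+e\big|\le e/2+o_P(n^{-1/2}).$$
Taking the supremum over the cone,
$$-\tfrac32\inf_{\mathrm{cone}(M)}e-o_P(n^{-1/2})\le L(M)-W(M)\le o_P(n^{-1/2}).$$

It remains to bound the infimum. Let $r=r_{\psi,p}$ and $e_0=E_\nu r+b-B_M$. In one fold, let $e_1=E_\nu\hat r_\psi+b-B_M$. Since $\hat r_\psi$ minimizes the risk under $\hat p$,
$$e_1-e_0=E_1\!\int(\hat r_\psi-r)\,p\le E_1\!\int(\hat r_\psi-r)(p-\hat p)\le C(\sqrt{e_1}+\sqrt{e_0})\,\eta_p.$$
The last step applies (8) to both losses. Thus $e_1\le C(e_0+\eta_p^2)$.

By Theorem 3.1(a), $e_0$ can be made arbitrarily small. So $\inf e\le C\eta_p^2=o_P(n^{-1/2})$, uniformly in $M$. ∎

### B.7 Theorem 4.1

*Proof.* Let $n_0=n_1$. In both arms, let $X$ and $Y$ be independent and uniform on $[0,1]$, so that $w=1$. Take the true error to be $D=Y-1/2$, which has bias $1/12$.

Divide $[0,1]$ into $J=J_n$ equal cells. Let $\chi_j(x)$ equal $1$ on the left half of cell $j$, $-1$ on its right half, and $0$ elsewhere. For signs $\sigma_1,\dots,\sigma_J$, write $\sigma(x)=\sum_j\sigma_j\chi_j(x)$. For $0<\epsilon\le1/2$, put $t=(1-\epsilon^2)^{-1/2}$. Let $M_\sigma$ have penalty and budget
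$$\psi_\sigma(x,d)=\frac{d^2}{2\{1+\epsilon\sigma(x)\}},\qquad b=\frac{t^2}{24}.$$
Since $\Gamma(\psi_\sigma)=b$, all $2^J$ models are true.

Let $r_0(y)=(y-1/2)^2/2$. The error $t\{1+\epsilon\sigma(X)\}(Y-1/2)$ meets the budget and has bias $t/12$. The penalty $\psi_\sigma/t$ with $f=1/2$ has loss $t(1+\epsilon\sigma)r_0$, and gives the same value in (1). Hence $B_{M_\sigma}=t/12$, and $r_{M_\sigma}=t(1+\epsilon\sigma)r_0$ by (8). It follows that
$$W(M_\sigma)-\tau=-\frac{t-1}{12}+t\epsilon\sum_j\sigma_j\zeta_j+O_P(n^{-1/2}),$$
uniformly in $\sigma$, where
$$\zeta_j=-\frac1{n_1}\sum_{Z_i=1}\frac{\chi_j(X_i)}{24}-\frac1{n_0}\sum_{Z_i=0}\chi_j(X_i)\Big\{r_0(Y_i)-\frac1{24}\Big\}.$$

Each $\zeta_j$ has mean zero and variance of order $(nJ)^{-1}$. Its fourth moment is at most $C(nJ)^{-2}$, since $J\le n$. The inequality $E|\zeta|\ge(E\zeta^2)^{3/2}/(E\zeta^4)^{1/2}$ gives $E\sum_j|\zeta_j|\ge\gamma\sqrt{J/n}$ for an absolute constant $\gamma>0$. Changing one observation changes $\sum_j|\zeta_j|$ by at most $C/n$, so its variance is at most $C/n$ by the Efron–Stein inequality.

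Take $\epsilon=(\gamma/2)\sqrt{J/n}$ and $\sigma_j=\mathrm{sign}(\zeta_j)$. Since $1\le t\le1+\epsilon^2$,
$$\max_\sigma W(M_\sigma)-\tau\ge\frac{\gamma^2J}{4n}-O_P(n^{-1/2}).$$
The result follows from $J/\sqrt n\to\infty$. ∎

### B.8 Theorem 4.2

*Proof.* Let $n_0=n_1$. In both arms, let $X$ be uniform on $[0,1]$ and let $Y$ be an independent Bernoulli$(1/2)$ variable. Take $D=Y-1/2$, so that $E_1Y(0)=3/4$.

Let $\sigma_1,\dots,\sigma_K$ be orthonormal, mean-zero functions with values $\pm1$. Model $M_k$ requires $\sigma_k(X)D\le1/2$ and $D\le1$. All $K$ models are true.

Write $\pi(x)=P(Y=1\mid X=x,Z=0)$, and consider laws with $\pi$ uniformly close to $1/2$. The largest value of $E_1\{Y(0)\mid X=x\}$ under $M_k$ is $3\pi(x)/2$ where $\sigma_k(x)=1$, and $\{1+\pi(x)\}/2$ where $\sigma_k(x)=-1$. Thus, for such laws,
$$\tau_{M_k}=E_1Y-E_\nu\big[3/4+\{1+\sigma_k(X)/2\}(Y-1/2)\big].$$

This is an ATT functional with a transformed control outcome, and it equals $\tau$ at our distribution. Its centered efficient scores are $Y-1/2$ for treated units and $-\{1+\sigma_k(X)/2\}(Y-1/2)$ for controls.

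The part common to all $k$ contributes variance $1/(2n_1)$. The parts involving $\sigma_k$ each contribute $1/(16n_1)$, and are uncorrelated with the common part and with each other. The standardized errors therefore converge jointly to $(\sqrt8\,N_0+N_k)/3$, which gives the stated coverage. It is below $1-\alpha$ because these variables are not perfectly correlated, and it tends to zero because $\max_{k\le K}N_k\to\infty$ in probability. ∎
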